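\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\gr}{{\mathrm{gr}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{theorem}{Theorem}

\begin{document}
\title[Homology fiber bundles of general type]{Homology fiber bundles of general type via Godeaux degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a projective morphism from a complex manifold to the disk which is a $\Z$-homology fiber bundle but is not smooth, whose fibers are of general type, and whose singularities persist on the relative minimal model. The canonical class is big on a component of the critical locus. We also show that, when the smooth fibers of a homology fiber bundle are minimal of general type, the canonical class cannot be numerically trivial on the critical locus. The construction is a partial answer to a question of Corr\^ea and Koll\'ar, who asked for fibers with ample canonical class.
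\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homology fiber bundles}
Let $f\colon X\to\Delta$ be a projective morphism with connected fibers from a complex manifold onto a disk, smooth away from the origin. We write $X_t=f^{-1}(t)$, and we shrink $\Delta$ whenever this is convenient. For a ring $R$, one calls $f$ an \emph{$R$-homology fiber bundle} if $H_*(X_t,R)\to H_*(X,R)$ is an isomorphism for every $t\in\Delta$. Can such a morphism have a singular fiber?

Isolated critical points are always detected by homology. Fern\'andez de Bobadilla and Koll\'ar \cite{FK} conjectured that every $\Z$-homology fiber bundle is smooth. The conjecture is tied to finiteness properties of universal covers; see \cite{KP,LMW}. It was recently disproved.

\begin{theorem}[Corr\^ea--Koll\'ar \cite{CK}]
There exist $\Z$-homology fiber bundles $f\colon X\to\Delta$ as above which are not smooth.
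\end{theorem}

These examples are free quotients of the product of an abelian variety and a family with isolated critical points. The critical locus is a disjoint union of abelian varieties, and the vanishing cycles form a local system on it with no cohomology. Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CKSW} went on to use such invisible singularities to disprove several related conjectures.

Corr\^ea and Koll\'ar point out that their fibers are never of general type, and they ask for examples in which the canonical class of the fibers is ample \cite[Remark 5]{CK}. General type alone is cheap: embed an example in $M\times\Delta$, with $M$ canonically polarized, and blow it up. But the singularities then disappear on the minimal model. The real issue is whether an invisible singularity can occur at a place where the canonical class is positive.

\subsection{Main results}
We show that it can.

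\begin{thmA}\label{A}
For every $n\geq5$ there is a $\Z$-homology fiber bundle $f\colon X\to\Delta$, with $X$ smooth of dimension $n+1$, whose critical locus $Z$ is non-empty and which has the following properties.
\begin{enumerate}
\item There is a projective bimeromorphic morphism $X\to X'$ over $\Delta$, an isomorphism near $Z$, such that every fiber of $X'\to\Delta$ is a projective variety with terminal singularities and nef and big canonical class. The family $X'\to\Delta$ is also a $\Z$-homology fiber bundle, and it is analytically locally trivial at every point outside $Z$.
\item The class $K_X$ is big on some irreducible component of $Z$. The morphism from $X$ to its canonical model over $\Delta$ is an isomorphism near a general point of this component.
\item For $n=5$, the locus $Z$ is a product of two curves with rational components.
\end{enumerate}
\end{thmA}

Theorem~\ref{A} does not settle the question of \cite{CK} in full. The model $X'$ may be singular away from $Z$, and its canonical class is not ample. We do not know whether there is a non-smooth $\Z$-homology fiber bundle with smooth total space whose general fiber has ample canonical class. The second result says that the critical locus of such a family cannot be of the kind used in \cite{CK}.

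\begin{thmA}\label{B}
Let $f\colon X\to\Delta$ be a $\Q$-homology fiber bundle with $X$ smooth, and suppose that $K_{X_t}$ is nef for $t\neq0$. Then $K_X$ is nef on $X_0$. Suppose moreover that $K_{X_t}$ is big, and let $Z$ be a connected component of the critical locus. Then
\begin{enumerate}
\item $K_X$ is not numerically trivial on $Z$;
\item if $\dim Z=1$, then $Z$ contains a rational curve.
\end{enumerate}
\end{thmA}

In particular, the conjecture of \cite{FK} holds for families of smooth minimal threefolds of general type, provided that $X_0$ is normal and its singular locus contains no rational curve.

\subsection{What is new}
In the examples of \cite{CK}, the class $K_X$ is numerically trivial on the critical locus. By Theorem~\ref{B}, no example with this feature has smooth fibers that are minimal of general type. The mechanism behind Theorem~\ref{A} is different, and it uses no abelian variety. The vanishing cohomology is zero because it is the derived tensor product of a $2$-primary complex and a $5$-primary complex. This is compatible with positivity of the canonical class along the critical locus.

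\subsection{Strategy overview}
Consider a normal crossing degeneration of surfaces whose double curves are rational. As in Steenbrink's weight spectral sequence \cite{Ste}, its vanishing cohomology is governed by the incidence matrix between double curves and triple points. If the central fiber is irreducible, this matrix can be square and invertible over $\Q$, and the vanishing cohomology is then finite. Mumford's fake projective plane \cite{Mum} is the classical instance of such a fiber, in mixed characteristic. Over $\C$ we obtain two instances from Godeaux surfaces.

\begin{thmA}\label{C}
Let $p\in\{2,5\}$. There are a projective threefold $Y'$ with terminal singularities and nef canonical class, a morphism $\pi\colon Y'\to C$ with connected fibers onto a smooth curve, and a point $o\in C$, with the following properties.
\begin{enumerate}
\item $Y'$ is smooth along $\pi^{-1}(o)$. This fiber is a reduced normal crossing divisor whose singular locus $Z$ is a non-empty curve with rational components. The nearby fibers are smooth with ample canonical class.
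\item The fiber $\pi^{-1}(o)$ contains only finitely many $K_{Y'}$-trivial irreducible curves, and they do not cover $Z$.
\item Near $o$, the map $\pi$ is a $k$-homology fiber bundle for every field $k$ of characteristic different from $p$.
\end{enumerate}
\end{thmA}

We regard the two threefolds as families over $\PP^1$ and add the two functions. By the Thom--Sebastiani theorem, the vanishing cohomology of the sum is the tensor product of those of the summands. Over any field, one of the two factors is zero. This gives Theorem~\ref{A}.

For Theorem~\ref{B} we adapt Wi\'sniewski's hard Lefschetz argument \cite{Wis2} from smooth families to homology fiber bundles. We then use that the lowest Hodge piece of the vanishing cycles is a quotient of $\omega_X$.

\subsection{Outline}
We collect the facts we need on vanishing cycles and on nodes in \S\ref{sec:pre}. A criterion for the vanishing cohomology of a degeneration of surfaces to be torsion is proved in \S\ref{sec:crit}. We apply it to Godeaux surfaces in \S\ref{sec:god}, which proves Theorem~\ref{C}. Theorem~\ref{A} is proved in \S\ref{sec:sum} and Theorem~\ref{B} in \S\ref{sec:min}.

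\section{Preliminaries}\label{sec:pre}

\subsection{Vanishing cycles}\label{subsec:van}
For a holomorphic function $f$ on a complex space $X$, let $\Phi_f(R)$ be the complex of vanishing cycles of the constant sheaf $R_X$. We normalize it so that $\sH^q(\Phi_f(R))_x$ is the $q$-th reduced cohomology of the Milnor fiber at $x$. We use the following facts; see \cite{Dim} for the first two.

\begin{enumerate}
\item[(V1)] If $f\colon X\to\Delta$ is proper, there is a long exact sequence
\[
\cdots\to H^q(X_0,R)\to H^q(X_t,R)\to\bH^q(X_0,\Phi_f(R))\to\cdots.
\]
Thus $f$ is an $R$-homology fiber bundle if and only if $\bH^*(X_0,\Phi_f(R))=0$. These groups are finitely generated for $R=\Z$, so they vanish for $\Z$ if they vanish for every field.
\item[(V2)] If $X$ is smooth of dimension $n+1$ and $k$ is a field, then $\Phi_f(k)[n]$ is a self-dual perverse sheaf. Its support is the set of critical points in $X_0$ \cite{AC}.
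\item[(V3)] (Massey \cite{Mas}) For functions $f_i$ on $X_i$ and a field $k$, the restriction of $\Phi_{f_1+f_2}(k)$ to $f_1^{-1}(0)\times f_2^{-1}(0)$ is $\Phi_{f_1}(k)\boxtimes\Phi_{f_2}(k)[-1]$.
\end{enumerate}

\subsection{The lowest Hodge piece}
Let $X$ be smooth. The vanishing cycles underlie a mixed Hodge module \cite{Sai88,Sai90}. For $\beta\in\Q$, let $(\cM_\beta,F)$ be the summand of the underlying filtered right $\mathscr D_X$-module on which the monodromy has eigenvalue $e^{-2\pi i\beta}$. Saito's microlocal $V$-filtration induces a discrete decreasing filtration $\widetilde V^\bullet$ of $\sO_X$ by coherent ideals, equal to $\sO_X$ in very negative degrees. With a suitable indexing of $F$,
\begin{equation}\label{eq:micro}
\gr^F_j\cM_\beta\simeq\omega_X\otimes\gr_{\widetilde V}^{\beta+j}\sO_X\qquad(j\in\Z).
\end{equation}
See \cite{Sai94,MSS}. The subscheme $W$ in the next lemma is studied in \cite{SY}.

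\begin{lem}\label{lem:hodge}
Let $f\colon X\to\Delta$ be a projective $\Q$-homology fiber bundle with $X$ smooth, and let $Z\subset X_0$ be a connected component of the critical locus. There are $\alpha\in\Q$ and a non-empty closed subscheme $W$ supported in $Z$ such that $\omega_X|_W$ is the first non-zero step of the Hodge filtration of $\cM_\alpha$ near $Z$. Moreover, $H^i(W,\omega_X|_W)=0$ for all $i$.
\end{lem}

\begin{proof}
The vanishing cycles are non-zero along the compact set $Z$. So there is a smallest $\alpha$ such that $\gr^\alpha_{\widetilde V}\sO_X$ is non-zero somewhere on $Z$. Near $Z$ we have $\widetilde V^\alpha\sO_X=\sO_X$, and we define $W$ by the ideal $\widetilde V^{>\alpha}\sO_X$. The first assertion follows from \eqref{eq:micro}.

The sheaf $\omega_X|_W$, placed in degree $0$, is then the first non-zero graded piece of the de Rham complex of $\cM_\alpha$ near $Z$. The Hodge filtration is strict under projective direct image \cite{Sai88,Sai90}. Hence $H^i(W,\omega_X|_W)$ is a subquotient of $\bH^{n+i}(Z,\Phi_f(\C))$, where $n=\dim X-1$. This group vanishes by (V1).
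\end{proof}

\subsection{Two kinds of nodes}\label{subsec:nodes}
We will meet threefold nodes, together with a function $t$, of two local analytic types:
\[
\text{(I)}\quad xy=tz,\qquad\qquad\text{(II)}\quad xy=zw=t.
\]
Each has two small resolutions, obtained by blowing up $(x,z)$ or $(y,z)$. On either one, $t=0$ is a reduced simple normal crossing divisor. For example, in the chart $x=zs$ we have $t=sy$ in type (I) and $t=syz$ in type (II).

In type (I), the central fiber has two components. A small resolution blows up a point on exactly one of them, and leaves the dual complex unchanged. In type (II), the central fiber has four components, forming a square. A small resolution blows up a point on each of two opposite components. The exceptional curve is a new double curve, which divides the square into two triangles.

The local analytic class group of a node is $\Z$. A Weil divisor is $\Q$-Cartier at the node if and only if its strict transform has degree zero on the exceptional curve.

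\section{Degenerations with torsion vanishing cohomology}\label{sec:crit}

\begin{thm}\label{thm:crit}
Let $\tilde Y\to\Delta$ be a proper family of surfaces, with $\tilde Y$ smooth and $\tilde Y_0$ a reduced simple normal crossing divisor. Let a finite group $G$ act freely on $\tilde Y$ over $\Delta$. Suppose that
\begin{enumerate}
\item all double curves of $\tilde Y_0$ are rational;
\item $G$ acts transitively on the components of $\tilde Y_0$;
\item the dual complex $\Gamma$ is simply connected and has as many edges as triangles.
\end{enumerate}
Then $Y=\tilde Y/G\to\Delta$ is a $k$-homology fiber bundle for every field $k$ in which $|G|$ is invertible.
\end{thm}

\begin{proof}
Let $\Phi$ be the complex of vanishing cycles on $\tilde Y_0$, with coefficients in $k$. Taking $G$-invariants is exact, and we must show that $\bH^*(\Phi)^G=0$.

The group $G$ acts freely on the triple points. It also acts freely on the set of double curves, because every automorphism of $\PP^1$ has a fixed point. Let $m$ be the common number of orbits on these two sets.

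We denote the components, double curves and triple points by $S$, $D$ and $P$. The Milnor fibers are homotopy equivalent to tori. Therefore $\sH^0\Phi=0$, the sheaf $\sH^2\Phi$ has rank one at each triple point and vanishes elsewhere, and $\sH^1\Phi$ is the cokernel of $k_{\tilde Y_0}\to\bigoplus k_S$. The Mayer--Vietoris resolution of $k_{\tilde Y_0}$ gives an exact sequence
\[
0\to\sH^1\Phi\to\bigoplus_D k_D\to\bigoplus_P k_P\to0,
\]
which is equivariant with the usual orientation signs. Each $D$ is a $\PP^1$. Hence $H^0(\sH^1\Phi)$ and $H^1(\sH^1\Phi)$ are the kernel and the cokernel of the coboundary
\[
\delta\colon C^1(\Gamma,k)\to C^2(\Gamma,k),
\]
and $H^2(\sH^1\Phi)=\bigoplus_DH^2(D,k)$.

Since $H^1(\Gamma,k)=0$, an invariant $1$-cocycle is the coboundary of an invariant $0$-cochain. Such a cochain is constant by (2). So $\delta$ is injective on invariants. Both spaces of invariants have dimension $m$, and therefore
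\[
H^0(\sH^1\Phi)^G=H^1(\sH^1\Phi)^G=0.
\]
In the hypercohomology spectral sequence only one map remains:
\[
d_2\colon H^0(\sH^2\Phi)^G\to H^2(\sH^1\Phi)^G.
\]
Its kernel is $\bH^2(\Phi)^G$ and its cokernel is $\bH^3(\Phi)^G$. The groups $\bH^q(\Phi)^G$ vanish for all other $q$. By (V2), applied on $Y$, the space $\bH^3(\Phi)^G$ is dual to $\bH^1(\Phi)^G=0$. Thus $d_2$ is a surjection between spaces of dimension $m$, hence an isomorphism.
\end{proof}

\section{Two degenerations of Godeaux surfaces}\label{sec:god}

We use the classical models of Godeaux surfaces with fundamental group $\Z/5$ and $\Z/4$; see \cite{Reid}. Their limits below are projective planes glued to themselves along four lines or along two conics. Stable surfaces of this kind were studied by Franciosi, Pardini and Rollenske \cite{FPR}. What we need is control of the total space and of the vanishing cohomology.

In each case we define a family $\tilde V$ over the $t$-line, with an action of a cyclic group $G$. We restrict it to a Zariski neighborhood $T$ of $0$ over which the action is free and the fibers with $t\neq0$ are smooth. We put $V=\tilde V/G$. An analytic small resolution $Y\to V$ pulls back to a $G$-equivariant small resolution $\tilde Y\to\tilde V$.

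\subsection{The group $\Z/5$}\label{subsec:five}
Let $G=\Z/5$ permute the coordinates of
\[
\PP^3=\{x_0+\dots+x_4=0\}\subset\PP^4
\]
cyclically. The fixed points are $(1:\zeta:\dots:\zeta^4)$, with $\zeta$ a primitive fifth root of unity. The invariant quintics include the fifth powers of the eigencoordinates, so they form a base point free linear system. Let $Q$ be a general invariant quintic, and put
\[
\tilde V=\{x_0x_1x_2x_3x_4=tQ\}.
\]
The central fiber consists of five planes in general position, and it contains no fixed point. By Bertini's theorem, $Q=0$ is transversal to all its strata. So the nearby fibers are smooth, and the singularities of $\tilde V$ are nodes of type (I), five on each of the ten double lines. The relative canonical bundle is $\sO(1)$.

For every small resolution, the dual complex of $\tilde Y_0$ is the $2$-skeleton of a $4$-simplex. It is simply connected, with $5$ vertices, $10$ edges and $10$ triangles. The group $G$ is simply transitive on the vertices. So Theorem~\ref{thm:crit} applies.

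\subsection{The group $\Z/4$}\label{subsec:four}
Let $G=\Z/4$ act on $\PP(1,1,1,2,2)$ through
\[
\sigma(x_1,x_2,x_3,u,v)=(ix_1,-x_2,-ix_3,v,-u).
\]
The quadratic forms
\[
a=x_2^2+x_1x_3+(x_1^2+x_3^2),\qquad b=x_2^2+x_1x_3-(x_1^2+x_3^2)
\]
are interchanged by $\sigma$. They define smooth conics in $\PP^2$ which meet in four distinct points, and $x_1x_2x_3\neq0$ at these points.

The $\sigma^2$-invariant forms of degree $4$ include $x_j^4$, $u^2$ and $v^2$, so they have no common zero. Let $A$ be a general such form, let $B=\sigma^*A$, and put
\[
\tilde V=\{u^2-a^2=tA,\quad v^2-b^2=tB\}.
\]
The two equations are interchanged by $\sigma$. The central fiber misses the singular line $x_1=x_2=x_3=0$ of the ambient space. It is the union of the four planes
\[
S_{\epsilon,\eta}=\{u=\epsilon a,\ v=\eta b\}\simeq\PP^2,\qquad\epsilon,\eta=\pm1.
\]
We have $\sigma(S_{\epsilon,\eta})=S_{\eta,-\epsilon}$, so $G$ permutes them simply transitively. The double curves are the four conics
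\[
\{u=a=0,\ v=\pm b\},\qquad\{v=b=0,\ u=\pm a\}.
\]
All four planes pass through the four \emph{corners} $u=v=a=b=0$.

A point of the central fiber fixed by $\sigma^2$ would satisfy $u=v=0$, and either $x_2=0$ or $x_1=x_3=0$. No corner satisfies this. So $G$ acts freely on the central fiber.

Since $A$ is general, it does not vanish at the corners, and it has eight simple zeros on each of the first two conics. By symmetry, the same holds for $B$ on the other two. At these zeros $\tilde V$ has nodes of type (I). At a corner, $u\pm a$ and $v\pm b$ are local coordinates on the ambient space, and $\tilde V$ has a node of type (II). There are no other singularities, and the nearby fibers are smooth. The relative canonical bundle is again $\sO(1)$.

For every small resolution, the dual complex of $\tilde Y_0$ consists of four squares with a common boundary, each divided by a diagonal. It is simply connected, with $4$ vertices, $8$ edges and $8$ triangles. So Theorem~\ref{thm:crit} applies here too.

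\subsection{Projectivity}
A small resolution need not be projective. We show that one of them is, after a base change. In this subsection $V$ is either of the two families, and $Y$ is any analytic small resolution.

\begin{lem}\label{lem:class}
There is a class in $H^2(Y_0,\Q)$ with non-zero degree on every exceptional curve of $Y\to V$.
\end{lem}

\begin{proof}
Fix a component $S$ of $\tilde Y_0$. It is a blow-up of $\PP^2$ at distinct points. Each $G$-orbit of double curves has exactly two members on $S$. Suppose that $\lambda\in H^2(S,\Q)$ has the same degree on the two members of each orbit. Then the translates of $\lambda$ agree on all double curves. By the Mayer--Vietoris spectral sequence, they are the restrictions of a class on $\tilde Y_0$. After averaging over $G$, this class descends to $Y_0$. Every orbit of exceptional curves has a member on $S$. So it is enough to find such a $\lambda$ with non-zero degree on all the exceptional curves in $S$.

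We look for $\lambda=\sum c_e[e]$, where $e$ runs over these curves. Then $\lambda\cdot e=-c_e$, and we need all $c_e\neq0$. An orbit of nodes of type (I) contributes exactly one curve $e$.

In \S\ref{subsec:five}, let $S$ be the component over $x_0=0$, and let $L_j$ be the line $x_0=x_j=0$. The orbits pair $L_1$ with $L_4$, and $L_2$ with $L_3$. Each pair carries five of the curves $e$. The conditions on $\lambda$ are two equations of the form $\sum\pm c_e=0$, in disjoint sets of five variables. They have a solution with all $c_e\neq0$.

In \S\ref{subsec:four}, the two conics on $S$ are paired, and together they carry eight curves of type (I). There are also two curves $e'$ and $e''$ over corners. These are paired with each other, and each meets the strict transforms of both conics once. The conditions are $c_{e'}=c_{e''}$ and one equation $\sum\pm c_e=0$ in the other eight variables. Again there is a solution with all $c_e\neq0$.
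\end{proof}

\begin{lem}\label{lem:proj}
There is a morphism of smooth pointed curves $(T',o)\to(T,0)$, \'etale at $o$, such that $V\times_TT'$ has a small resolution which is projective over $T'$.
\end{lem}

\begin{proof}
Let $F$ be a nearby fiber of $V$ and $\tilde F$ its $G$-cover. All strata of $\tilde Y_0$ are rational, so $\chi(\sO_{\tilde F})$ is the Euler characteristic of the dual complex, which is $|G|$. Also $H^1(\sO_{\tilde F})=0$, since $\tilde F$ is a weighted complete intersection. Hence $\chi(\sO_F)=1$ and $p_g(F)=0$. Consequently $H^2(F,\Q)$ is identified with the rational N\'eron--Severi group of the geometric generic fiber of $V$.

This group is spanned by divisors defined over a finite Galois extension $K$ of $\C(T)$. Let $I$ be the inertia group of a place of $K$ over $0$. By Theorem~\ref{thm:crit}, the map $H^2(Y_0,\Q)\to H^2(F,\Q)$ is an isomorphism, so $I$ acts trivially on $H^2(F,\Q)$. By summing over $I$-conjugates, we see that $H^2(F,\Q)$ is spanned by divisors defined over $K^I$. Let $T'$ be a neighborhood of the chosen place $o$ in the curve with function field $K^I$, containing no other point over $0$. The map $T'\to T$ is \'etale at $o$.

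Put $V'=V\times_TT'$. There is now a Weil divisor on $V'$ whose class on $F$ is a non-zero multiple of the class in Lemma~\ref{lem:class}. Its strict transform on $Y$ has non-zero degree on every exceptional curve. So the divisor is not $\Q$-Cartier at any node. The terminal threefold $V'$ has a small projective $\Q$-factorialization \cite[Theorem 6.25]{KM}. This is not an isomorphism over any node, and therefore it is a small resolution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Use \S\ref{subsec:five} for $p=5$ and \S\ref{subsec:four} for $p=2$. Let $Y\to T'$ be the resolution in Lemma~\ref{lem:proj}. After a further base change, \'etale at $o$, the smooth completion $C$ of $T'$ has positive genus.

Extend $Y$ to a smooth projective threefold over $C$, and run the minimal model program over $C$. The class $K_Y$ is the pullback of the relatively ample class $K_{V'}$. So no step changes the family over $T'$, and we arrive at a terminal threefold $Y'$ with $K_{Y'}$ nef over $C$. All rational curves on $Y'$ are vertical, so $K_{Y'}$ is nef by the cone theorem.

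Property (1) holds by construction. The $K_{Y'}$-trivial curves over $o$ are the exceptional curves of the small resolution, whereas $Z$ also contains the images of the lines or conics. This proves (2). Property (3) is Theorem~\ref{thm:crit}.
\end{proof}

\section{The Thom--Sebastiani sum}\label{sec:sum}

\subsection{Construction}
Let $\pi_i\colon Y_i'\to C_i$, for $i=1,2$, be the families of Theorem~\ref{C} for $p=2$ and $p=5$. Denote their marked points by $o_i$ and their critical curves over $o_i$ by $Z_i$.

Choose finite maps $g_i\colon C_i\to\PP^1$ with $g_i(o_i)=0$, \'etale over $0$ and $\infty$, such that $\pi_i$ is smooth over every point of $g_i^{-1}\{0,\infty\}$ other than $o_i$. Put $h_i=g_i\circ\pi_i$. Let $\Sigma_i\subset\C$ be the finite set of values over which $h_i$ is not smooth. After multiplying $g_2$ by a general constant, we have $\Sigma_1\cap(-\Sigma_2)=\{0\}$. Take $\Delta$ so small that $\Delta\cap(\Sigma_1+\Sigma_2)=\{0\}$.

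For each $t$, the map $s\mapsto t-s$ is an automorphism of $\PP^1$. Define
\[
X'=\{(y_1,y_2,t)\in Y_1'\times Y_2'\times\Delta : h_2(y_2)=t-h_1(y_1)\}.
\]
Let $Y_i\to Y_i'$ be projective resolutions which are isomorphisms over the smooth locus. Define $X$ by the same formula, with $Y_i$ in place of $Y'_i$. Let $f\colon X\to\Delta$ and $f'\colon X'\to\Delta$ be the projections, and let $Z=Z_1\times Z_2\times\{0\}$.

The fibers of $f$ and $f'$ are connected. Indeed, each maps with connected fibers onto an ample divisor in $C_1\times C_2$.

\begin{lem}\label{lem:local}
The space $X$ is smooth, and the critical locus of $f$ is $Z$. Near $Z$, both $X$ and $X'$ are identified with an open subset of $Y_1\times Y_2$, with $f=f'=h_1+h_2$. The map $f'$ is analytically locally trivial outside $Z$, and all its fibers have terminal singularities.
\end{lem}

\begin{proof}
Consider a point $(y_1,y_2,t)$ of $X'$. If $h_2$ is smooth at $y_2$, then its base change $X'\to Y_1'\times\Delta$ is smooth at this point. So $f'$ is locally trivial there, with terminal fibers. The same holds if $h_1$ is smooth at $y_1$. Applied to $X$, the argument shows that $f$ is smooth at all such points.

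If neither map is smooth, then $h_i(y_i)\in\Sigma_i$. Our choices force $t=0$ and $h_i(y_i)=0$, and hence $y_i\in Z_i$. Near such a point we eliminate $t$, and find that $f=f'=h_1+h_2$. In suitable local coordinates the central fiber is
\[
z_1\cdots z_r+w_1\cdots w_s=0\quad\text{in }\C^6,\qquad r,s\in\{2,3\}.
\]
Up to a smooth factor, this is the Gorenstein toric singularity defined by the cone over a product of two standard simplices. That polytope has no lattice points besides its vertices, so the singularity is terminal.
\end{proof}

\subsection{Vanishing cohomology}

\begin{thm}\label{thm:hfb}
Both $f$ and $f'$ are $\Z$-homology fiber bundles.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:local}, the two maps have the same vanishing cycles, supported on $Z$. Let $k$ be a field. By (V3) and the K\"unneth formula,
\[
\bH^{*+1}(Z,\Phi_f(k))\simeq\bH^*(Z_1,\Phi_{h_1}(k))\otimes_k\bH^*(Z_2,\Phi_{h_2}(k)).
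\]
By Theorem~\ref{C}, the first factor vanishes unless $k$ has characteristic $2$, and the second vanishes unless $k$ has characteristic $5$. So the product vanishes for every $k$, and we conclude by (V1).
\end{proof}

\subsection{The canonical class}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose first that $n=5$. In view of Lemma~\ref{lem:local} and Theorem~\ref{thm:hfb}, only the assertions about the canonical class remain.

Put $H_i=h_i^*\sO(1)$ and $L_i=K_{Y_i'}+H_i$. These classes are nef. The general fiber of $\pi_i$ has ample canonical class, so
\[
L_i^3\geq L_i^2\cdot H_i=K_{Y_i'}^2\cdot H_i>0.
\]
Each $X'_t$ is a normal Cartier divisor of class $H_1+H_2$ in $Y_1'\times Y_2'$. By adjunction, its canonical class is the restriction of $L_1+L_2$. This is nef, and it is big because
\[
K_{X'_t}^5=(L_1+L_2)^5\cdot(H_1+H_2)\geq (L_1^3)(L_2^2\cdot H_2)>0.
\]

By Theorem~\ref{C}(2), each $Z_i$ has a component $D_i$ with $K_{Y_i'}\cdot D_i>0$. Then $K_X$ is ample on $D_1\times D_2$. By the base point free theorem, $X'$ maps to its canonical model over $\Delta$ by a bimeromorphic morphism with connected fibers. This morphism contracts exactly the $K_{X'}$-trivial curves.

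Suppose that such a curve passes through $(y_1,y_2)\in D_1\times D_2$. Its image in one of the $Y_i'$ is a curve through $y_i$ on which both $H_i$ and $K_{Y_i'}$ have degree zero. That curve lies in $\pi_i^{-1}(o_i)$. By Theorem~\ref{C}(2), this is impossible for general $y_i$. By Zariski's main theorem, the morphism to the canonical model is an isomorphism near a general point of $D_1\times D_2$.

For $n>5$, take the product with $n-5$ curves of genus two.
\end{proof}

\section{Minimal fibers}\label{sec:min}

In this section $f\colon X\to\Delta$ is a projective $\Q$-homology fiber bundle, with $X$ smooth of dimension $n+1$. We use the cone, contraction and base point free theorems over a neighborhood of $0\in\Delta$, as in \cite[\S4]{Nak}.

\subsection{Specialization of nefness}
For smooth families, the following argument is due to Wi\'sniewski \cite{Wis2}.

\begin{thm}\label{thm:nef}
If $K_{X_t}$ is nef for $t\neq0$, then $K_X$ is nef on $X_0$.
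\end{thm}

\begin{proof}
Suppose not, and let $g\colon X\to\bar X$ be the contraction over $\Delta$ of a $K_X$-negative extremal ray. Its exceptional locus lies in $X_0$. Let $L$ be the pullback of a relatively ample class on $\bar X$. Then $L$ is ample on $X_t$ for $t\neq0$.

Let $E$ be an irreducible component of the exceptional locus, and put $e=\dim E$ and $d=\dim g(E)$. Since $X$ is smooth, the Ionescu--Wi\'sniewski inequality gives
\[
e+(e-d)\geq\dim X=n+1.
\]
This is \cite[Theorem 1.1]{Wis1}. Its proof involves only deformations of rational curves in the fibers of $g$, and so it applies over $\Delta$.

The class $[E]\in H_{2e}(X_0,\Q)$ is non-zero, because $X_0$ is projective. It is annihilated by $c_1(L)^{d+1}$, and hence by $c_1(L)^{2e-n}$. The isomorphisms
\[
H_*(X_0,\Q)\simeq H_*(X,\Q)\simeq H_*(X_t,\Q)
\]
commute with cap product by $c_1(L)$. But $c_1(L)^{2e-n}$ is injective on $H_{2e}(X_t,\Q)$, by the hard Lefschetz theorem. This is a contradiction.
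\end{proof}

\subsection{The critical locus}

\begin{proof}[Proof of Theorem~\ref{B}]
The first assertion is Theorem~\ref{thm:nef}. Suppose now that $K_{X_t}$ is also big. By the base point free theorem, $mK_X$ is relatively free for all large $m$. Using two consecutive values of $m$, we see that $\omega_X$ is the pullback of a line bundle from the canonical model. Therefore:
\begin{itemize}
\item[$(*)$] if $K_X$ is numerically trivial on a connected compact analytic subset of $X_0$, then $\omega_X$ is trivial in a neighborhood of that subset.
\end{itemize}
Let $\cM_\alpha$ and $W$ be as in Lemma~\ref{lem:hodge}. If $K_X$ were numerically trivial on $Z$, then $(*)$ would give $H^0(W,\omega_X|_W)=H^0(W,\sO_W)\neq0$. This contradicts the lemma and proves (1).

For (2), suppose that $Z$ is a curve whose components all have positive geometric genus. We filter $\cM_\alpha$ by weights, and decompose the graded pieces by strict support. This induces a finite filtration of $\omega_X|_W$. Each non-zero quotient is the lowest Hodge piece of a pure complex Hodge module, supported on a point or on a component $D$ of $Z$.

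In the first case, the quotient has positive Euler characteristic. In the second case it is $\nu_*(\omega_{\tilde D}\otimes\cE)$, where $\nu\colon\tilde D\to D$ is the normalization. Here $\cE$ is the upper canonical extension of the smallest non-zero step of the Hodge filtration of a polarized variation of Hodge structure. Such a bundle has non-negative degree; see \cite{Pet}. Hence
\[
\chi(\omega_{\tilde D}\otimes\cE)=\deg\cE+\operatorname{rank}(\cE)\,(g(\tilde D)-1)\geq0.
\]
By Lemma~\ref{lem:hodge}, these Euler characteristics add up to zero. So the first case does not occur, and in the second case $g(\tilde D)=1$ and $\deg\cE=0$.

The top non-zero quotient gives a surjection
\[
\omega_X|_W\to\nu_*(\omega_{\tilde D}\otimes\cE).
\]
It follows that $\cE$ has rank one and that $\nu^*\omega_X\simeq\omega_{\tilde D}\otimes\cE$. In particular $K_X\cdot D=0$, so this line bundle is trivial by $(*)$. The kernel of the surjection has support of dimension at most one. Thus $H^1(W,\omega_X|_W)$ maps onto $H^1(\tilde D,\sO_{\tilde D})\neq0$. This contradicts Lemma~\ref{lem:hodge} and proves (2).
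\end{proof}

\end{document}
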